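\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\newcommand{\dbar}{\overline{\partial}}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Tr}{\operatorname{Tr}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The optimal H\"older gain for the $\dbar$ equation in $\C^3$ on preimages of strongly pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $\Omega\subset\C^3$ be a pseudoconvex domain which, near a boundary point of finite type, is the preimage of a strongly pseudoconvex domain under a holomorphic map. We determine the supremum of the H\"older gains for the $\dbar$-equation at that point: it is the decay rate of an integral built from the Levi form and the leading coefficient of Henkin's kernel. This number is rational in the real-analytic case, and it can be positive but smaller than the reciprocal of the type.
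\end{abstract}

\section{Introduction}

Let $\Omega=\{r<0\}\subset\C^n$ be a smoothly bounded pseudoconvex domain, and let $\alpha$ be a bounded $\dbar$-closed $(0,1)$-form on $\Omega$. We ask how regular a solution of $\dbar u=\alpha$ can be made near a point $w_0\in b\Omega$. For $0<s<1$, let $\Lambda^s$ be the H\"older space of order $s$. For $s\le0$, let $\|u\|_{\Lambda^s}=\sup|r|^{-s}|u|$. We say that the equation \emph{gains $s$ at $w_0$} if there are a neighborhood $W$ of $w_0$ and a constant $C$ such that every such $\alpha$ has a solution $u$ on $W\cap\Omega$ with
\begin{equation}\label{gain}
\|u\|_{\Lambda^s(W\cap\Omega)}\le C\|\alpha\|_{L^\infty(\Omega)}.
\end{equation}
The supremum of these $s$ is denoted by $\epsilon_\Omega(w_0)$.

At a strongly pseudoconvex point, $\epsilon_\Omega(w_0)=\frac12$ by the theorem of Henkin and Romanov \cite{HR}. At a weakly pseudoconvex point, the natural guide has been the D'Angelo type $T_\Omega(w_0)$, the largest normalized order of contact of a holomorphic curve with $b\Omega$. Catlin \cite{C1,C2} proved that its finiteness is equivalent to a subelliptic estimate. H\"older estimates governed by the type hold in $\C^2$ \cite{FK}, when the Levi form is diagonalizable \cite{FKM}, and on convex domains \cite{Cu,DFF}.

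The classical necessary conditions are also stated in terms of orders of contact. Krantz \cite{Kr} bounded the gain by the reciprocal of the Bloom--Graham type. McNeal \cite{Mc} obtained the bound $1/T_\Omega(w_0)$ in the presence of a holomorphic support function. You \cite{Y} showed that on any pseudoconvex domain in $\C^3$ the gain is at most the reciprocal of the order of contact of a smooth curve.

These conditions are not sufficient. Du \cite{Du} recently showed that even sup-norm estimates fail on the domain $\{|z_1^4-z_2^5|^2+|z_2|^{16}+|z_3|^2<1\}$, a branched cover of the ball. This disproved the estimate asserted for such covers in \cite{PS}. On the other hand, Gavosto \cite{Ga} had proved H\"older estimates for certain covers branched in a single coordinate. It is therefore natural to ask which covers admit H\"older estimates, and of what order.

We answer this question in $\C^3$. Take $w_0=0$, a point of finite type, and assume that near $0$
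\begin{equation}\label{class}
r=R\circ G,
\end{equation}
where $G=(G_1,\dots,G_N)$ is holomorphic, $G(0)=0$, and $R$ is smooth with positive definite real Hessian. The dimension $N$ is arbitrary. Strongly pseudoconvex domains are locally strongly convex in suitable coordinates, so (\ref{class}) covers the pullback of any strongly pseudoconvex defining function. In particular, it covers the domains $\{\sum|f_j|^2<1\}$ and Kohn's special domains $\{\re z_3+\sum|f_j|^2<0\}$ \cite{Ko}. We normalize so that $\partial r(0)=dz_3$.

Write $R_j$ for the complex partial derivatives of $R$, and set
$$\ell(\zeta,z)=\sum_jR_j(G(\zeta))\bigl(G_j(z)-G_j(\zeta)\bigr).$$
For $\zeta,z$ in a small ball $U$ about $0$ and $\delta>0$, define
$$y^{\zeta,\delta}(z)=(y_0,\dots,y_N)=\Bigl(\frac{\ell(\zeta,z)}{\delta},\frac{G(z)-G(\zeta)}{\delta^{1/2}}\Bigr),\qquad Y(\zeta,\delta)=\{z\in U;\ |y^{\zeta,\delta}(z)|<1\}.$$
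Let $H_j=\int_0^1\nabla G_j(\zeta+t(z-\zeta))\,dt$, where $\nabla$ is the holomorphic gradient. Put $h_0=\delta^{-1}\sum R_j(G(\zeta))H_j$ and $h_j=\delta^{-1/2}H_j$ for $j\ge1$, so that $y_j=h_j\cdot(z-\zeta)$ for all $j$. The leading coefficient of Henkin's kernel is the vector $\kappa$ with components
$$\kappa_{jk}(\zeta,z)=\frac{\det(\overline{z-\zeta},h_j,h_k)}{|z-\zeta|^2},\qquad 0\le j<k\le N.$$
We also use the densities $J_2,J_3\ge0$ given by
$$J_2^2=\delta^{-3}\sum_j|\partial r\wedge dG_j|^2,\qquad J_3^2=\delta^{-4}\sum_{j<k}|\partial r\wedge dG_j\wedge dG_k|^2.$$
The two sums are comparable to the trace and the determinant of the Levi form. Finally, set
\begin{equation}\label{defE}
I(\zeta,\delta)=\inf_\varphi\int_{Y(\zeta,\delta)}|\kappa(\zeta,\cdot)-\varphi|\,J_3^2\,dV,\qquad E(p,\delta)=\int_{Y(p,\delta)}I(\zeta,\delta)J_2(\zeta)\,dV(\zeta),
\end{equation}
where $\varphi$ runs over vectors of holomorphic polynomials. Our results are as follows.

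\begin{thm}\label{main}
Let $\Omega\subset\C^3$ be a smoothly bounded pseudoconvex domain satisfying \eqref{class} at the finite type point $0$. Then
$$\epsilon_\Omega(0)=\sigma:=\liminf_{b\Omega\ni p\to0,\ \delta\to0}\frac{\log E(p,\delta)}{\log\delta}.$$
For every $s<\sigma$, the solution in \eqref{gain} can be given by a linear operator.
\end{thm}

\begin{thm}\label{rational}
If, in addition, $R$ is real analytic, then $\epsilon_\Omega(0)$ is a rational number.
\end{thm}

\begin{thm}\label{example}
Let $\Omega=\{|z_1^a-z_2^b|^2+|z_2|^{2m}+|z_3+1|^2<1\}$, where $2\le a\le b\le m$ are integers. Then
$$\epsilon_\Omega(0)=\frac1{2m}-\frac12\Bigl(1-\frac bm\Bigr)\max\Bigl\{0,\ 1-\frac1a-\frac2b\Bigr\}.$$
\end{thm}

The proof also gives a necessary condition which compares the trace of the Levi form directly with its determinant.

\begin{cor}\label{levi}
In the setting of Theorem \ref{main}, suppose that the equation gains $s$ at $0$. Then there are $C,K$ such that, for $p\in b\Omega$ near $0$, small $\delta$, and all $\psi$ holomorphic on $Y(p,K\delta)$,
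$$\int_{Y(p,\delta)}|\psi|J_2\,dV\le C\delta^s\log(1/\delta)\int_{Y(p,K\delta)}|\psi|J_3\,dV.$$
\end{cor}

\begin{rem}\
\begin{enumerate}[i)]
\item In Theorem \ref{example}, $T_\Omega(0)=2m$. Du's domain is the case $(a,b,m)=(4,5,8)$, for which $\epsilon_\Omega(0)=-\frac1{320}$. Thus the exponent $\frac1{320}$ in the lower bound of \cite{Du} is the exact loss.
\item For $(4,4,5)$, a complex line has the maximal order of contact $10$, and $\epsilon_\Omega(0)=\frac3{40}$. So H\"older estimates can hold without reaching the bounds of \cite{Mc,Y}. For the cusp $(2,3,m)$, on the other hand, $\epsilon_\Omega(0)=1/T_\Omega(0)$.
\item We do not decide whether the supremum $\epsilon_\Omega(0)$ is attained. Finite type points that are not of the form (\ref{class}) are not covered.
\end{enumerate}
\end{rem}

Two facts underlie Theorem \ref{main}. The first is a mean value inequality for non-holomorphic functions with respect to the measure $J_3^2\,dV$ (Section \ref{sec2}). The second is that every bounded superposition of the functions $J_2(\zeta)\kappa(\zeta,\cdot)$ has bounded $\dbar$, up to a logarithm. Together they show that any solution of the $\dbar$-problem yields an equally good correction of the kernel (Section \ref{sec3}). In Section \ref{sec4} we solve the equation with the corrected kernel. Sections \ref{sec5} and \ref{sec6} contain the proofs of Theorems \ref{rational} and \ref{example}.

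\section{Special polyhedra}\label{sec2}

Since $0$ has finite type, it is isolated in $G^{-1}(0)$. Choose $U$ so small that $G\ne0$ on $\overline U\setminus\{0\}$, that $|d_z\ell-dz_3|\le\frac14$ on $U\times U$, and that, by strong convexity,
\begin{equation}\label{convex}
r(z)-r(\zeta)-2\re\ell(\zeta,z)\approx|G(z)-G(\zeta)|^2.
\end{equation}
At $z=\zeta$ we have $d_z\ell=\partial r$, so $\partial r/\partial\re z_3\ge1$ on $U$.

All centers of polyhedra will be close to $0$, and all scales will be small. Then $Y(\zeta,\delta)$ lies in a small neighborhood of $0$, and $y^{\zeta,\delta}$ maps it properly, hence with finite fibers, into the unit ball. By the Oka--Weil theorem, any $\varphi$ holomorphic near $\{|y^{\zeta,\delta}|\le1\}$ may be used in (\ref{defE}). Polynomials with rational coefficients also suffice, so $I$ is measurable. We write $\eta=z-\zeta$. Implied constants do not depend on the points or on the scale.

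For $\lambda\ge1$ we have
\begin{equation}\label{scale}
\lambda^{-1}|y^{\zeta,\delta}|\le|y^{\zeta,\lambda\delta}|\le\lambda^{-1/2}|y^{\zeta,\delta}|,
\end{equation}
and replacing $\delta$ by $\lambda\delta$ multiplies each of $J_2,J_3,\kappa_{jk}$ by a constant between $\lambda^{-2}$ and $1$. Next, note that
$$\ell(\zeta,z)=\ell(p,z)-\ell(p,\zeta)+\sum_j\bigl(R_j(G(\zeta))-R_j(G(p))\bigr)\bigl(G_j(z)-G_j(\zeta)\bigr).$$
Thus, if $\zeta\in Y(p,\delta)$, then $y^{\zeta,\delta}$ is obtained from $y^{p,\delta}$ by an affine map which, together with its inverse, has bounded coefficients. So there is a constant $K>1$ such that
\begin{equation}\label{engulf}
\zeta\in Y(p,\delta)\ \Longrightarrow\ Y(\zeta,\delta)\subset Y(p,K\delta)\ \text{ and }\ Y(p,\delta)\subset Y(\zeta,K\delta).
\end{equation}
The differential of $y^{\zeta,\delta}$ at $\zeta$ is $(\delta^{-1}\partial r,\delta^{-1/2}dG)$. Splitting each $dG_j$ into a multiple of $\partial r$ and a part orthogonal to it, we obtain
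\begin{equation}\label{minors}
|\Lambda^kdy^{p,\delta}|\approx J_k\quad\text{on }Y(p,\delta),\qquad k=2,3,
\end{equation}
where $\Lambda^kdy$ is the vector of $k\times k$ minors of $dy$. Define
$$A(p,\delta)=\Bigl(\int_{Y(p,16\delta)}J_2^2\,dV\Bigr)^{1/2}.$$

\begin{lem}\label{volume}
Let $Y=Y(p,\delta)$, $y=y^{p,\delta}$ and $A=A(p,\delta)$. Let $B_t$ be the ball of radius $t$ about a point $z\in U$. There is a constant $\nu>0$ such that the following hold.
\begin{enumerate}[\normalfont(i)]
\item $\int_YJ_3^2\,dV\lesssim1$, $\ \int_{Y\cap B_t}J_2^2\,dV\lesssim t^2$, and $\int_{\{|y|<t\}}J_2^2\,dV\lesssim t^{4+2\nu}$ if $t\le1$.
\item $\operatorname{vol}(Y\cap B_t)\lesssim\delta^2\min(t,A)^4$, and $\delta\lesssim A\lesssim1$.
\item We have $\int_YJ_2\,dV\lesssim\delta$, and
$$\int_Y\Bigl(\frac1{|\eta|^5}+\frac1{\delta^2|\eta|^3}+\frac{J_2(\zeta)}{\delta|\eta|^2}\Bigr)dV(\zeta)\lesssim A,\qquad\int_Y\frac{J_2(\zeta)}{\delta|\eta|^3}\,dV(\zeta)\lesssim\log\frac1\delta.$$
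\end{enumerate}
\end{lem}

\begin{proof}
Consider the maps $U\to\C^3$ whose components are linear combinations of $1$, the $z_l$ and the $G_j$. They form a subanalytic family, so the number of isolated points in their fibers is uniformly bounded \cite{DM}. Hence the integral of the squared modulus of the Jacobian over a set is at most a constant times the volume of the image of that set. Applying this to $(y_i,y_j,y_k)$ and $(z_l,y_j,y_k)$, and using (\ref{minors}), we get the first two estimates in (i).

Since $G$ is finite, $P_l(G(z),z_l)=0$ near $0$ for some monic polynomial $P_l$ in the last variable with holomorphic coefficients. On $\{|y|<t\}$ we then have $|P_l(G(p),z_l)|\lesssim t$. This confines $z_l$ to a set of area $\lesssim t^{2/\deg P_l}$, which gives the third estimate.

For (ii), use $(z_1,z_2,\ell(p,z))$ as coordinates. Since $|\ell|<\delta$ on $Y$, it is enough to bound the volume $|X|$ of the projection $X$ of $Y$ to the $(z_1,z_2)$-plane by $CA^4$. Let $\chi$ be smooth, equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. On a slice $\{\ell=c\}$ with $|c|<\delta$, the function $\chi(\delta^{-1/2}|G-G(p)|)$ equals $1$ over $X$. It has compact support in $Y(p,16\delta)$, and its gradient is $O(\delta J_2)$. The Sobolev inequality in $\mathbb R^4$ gives
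$$|X|^{1/2}\lesssim\delta^2\int_{\{\ell=c\}\cap Y(p,16\delta)}J_2^2.$$
Averaging over $c$ gives $|X|^{1/2}\lesssim A^2$. Since $Y$ contains a ball of radius $\approx\delta$, it follows that $A\gtrsim\delta$. By (i), $A\lesssim1$.

By (i), (ii) and the Cauchy--Schwarz inequality, $\int_{Y\cap B_t}J_2\,dV\lesssim\delta t\min(t,A)^2$. Part (iii) follows by summing over dyadic shells in $\{|\eta|\ge\delta\}$ and integrating directly, with $J_2\lesssim\delta^{-3/2}$, over $\{|\eta|<\delta\}$.
\end{proof}

The following mean value inequality holds uniformly, however degenerate the polyhedron is.

\begin{lem}\label{mean}
If $u$ is continuous on $Y=Y(p,\delta)$ and $\dbar u$ is bounded, then
$$|u(p)|\lesssim\int_Y|u|J_3^2\,dV+A(p,\delta)\log(1/\delta)\,\|\dbar u\|_{L^\infty(Y)}.$$
In particular, for holomorphic $f$,
\begin{equation}\label{holmean}
\sup_{Y(p,\delta)}|f|\lesssim\int_{Y(p,K\delta)}|f|J_3^2\,dV.
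\end{equation}
\end{lem}

\begin{proof}
Let $y=y^{p,\delta}$. We use $u$ only on $\{|y|\le\frac34\}$, so after mollifying we may assume that it is smooth. For almost every linear subspace $L\subset\C^{N+1}$ of codimension two, $C_L=Y\cap y^{-1}(L)$ is a curve through $p$. Choose a point $o$ over $p$ in its normalization. For almost every $t\in(\frac12,\frac34)$, the component $S$ of $\{|y|<t\}$ containing $o$ is a smoothly bordered, relatively compact Riemann surface. Let $g<0$ be its Green function with pole $o$. By Stokes' theorem,
\begin{equation}\label{green}
\pi i\,u(p)=\int_{bS}u\,\partial g-\int_S\dbar u\wedge\partial g.
\end{equation}
The maximum principle gives $\log(|y|/t)\le g$, with equality on $bS$. Hence the outer normal derivative of $g$ is at most that of $\log|y|$. The average over $t$ of the modulus of the first integral is therefore at most
\begin{equation}\label{first}
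C\int_{C_L\cap\{1/2<|y|<3/4\}}|u|\,dd^c|y|^2.
\end{equation}
For $k=0,1,\dots$, the band $\{-k-1<g<-k\}$ lies in $\{|y|<e^{-k}\}$, and the Dirichlet integral of $g$ over it is $2\pi$. So the second integral is at most
\begin{equation}\label{second}
C\|\dbar u\|_\infty\sum_{k\ge0}\operatorname{area}\bigl(C_L\cap\{|y|<e^{-k}\}\bigr)^{1/2},
\end{equation}
where area is measured in $\C^3$.

Now average over $L$. By Crofton's formula, the average of the currents $[C_L]$ on $\{y\ne0\}$ is a constant multiple of $(dd^c\log|y|^2)^2$. By (\ref{minors}), the average of (\ref{first}) is $\lesssim\int_Y|u|J_3^2\,dV$. By the Lelong--Jensen formula, the average area of $C_L\cap\{|y|<\tau\}$ is at most
$$C\tau^{-4}\int_{\{|y|<\tau\}}dd^c|z|^2\wedge(dd^c|y|^2)^2\lesssim\tau^{-4}\int_{\{|y|<\tau\}}J_2^2\,dV\lesssim\tau^{2\nu}.$$
This area increases with $\tau$, so its average is also $\lesssim A^2$. Thus the sum in (\ref{second}) has average $\lesssim\sum_k\min(A,e^{-\nu k})\lesssim A\log(1/\delta)$, because $A\gtrsim\delta$. Finally, (\ref{holmean}) follows by (\ref{engulf}).
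\end{proof}

Next we bound $E$ from below.

\begin{lem}\label{lower}
If $\psi$ is holomorphic on $Y(p,K\delta)$, then
$$\int_{Y(p,\delta)}|\psi|J_2\,dV\lesssim E(p,\delta)\int_{Y(p,K\delta)}|\psi|J_3\,dV.$$
\end{lem}

\begin{proof}
Fix $\zeta\in Y(p,\delta)$, let $y=y^{\zeta,\delta}$, and let $t\in(\frac1{2K},\frac1K)$ be a regular value of $|y|$. The vector $\sum\bar y_jh_j$ has product $|y|^2$ with $\eta$. The Cauchy--Fantappi\`e formula for this vector on $\{|y|=t\}$, followed by Stokes' theorem, gives
\begin{equation}\label{CF}
\psi(\zeta)=\frac{c}{t^6}\int_{\{|y|<t\}}\psi\sum_{i<j<k}\det(h_i,h_j,h_k)\,d\bar y_i\wedge d\bar y_j\wedge d\bar y_k\wedge dz,
\end{equation}
where $dz=dz_1\wedge dz_2\wedge dz_3$. By Cramer's rule, $\det(h_i,h_j,h_k)=y_i\kappa_{jk}-y_j\kappa_{ik}+y_k\kappa_{ij}$. Given a polynomial vector $\varphi$, let $\Theta_{ijk}$ be the same expression with $\kappa-\varphi$ in place of $\kappa$. It is holomorphic in $z$. Replacing the determinants in (\ref{CF}) by $\Theta_{ijk}$ changes the integrand by
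$$-\dbar\Bigl((|y|^2-t^2)\,\psi\sum_{j<k}\varphi_{jk}\,d\bar y_j\wedge d\bar y_k\wedge dz\Bigr),$$
which has integral zero. By (\ref{scale}) and (\ref{holmean}), $|\Theta_{ijk}|\lesssim\int_{Y(\zeta,\delta)}|\kappa-\varphi|J_3^2\,dV$ on $\{|y|<t\}$. Hence
$$|\psi(\zeta)|\lesssim I(\zeta,\delta)\int_{Y(p,K\delta)}|\psi|J_3\,dV.$$
Multiply by $J_2(\zeta)$ and integrate.
\end{proof}

\begin{lem}\label{AE}
If $s<\sigma$, then $E(p,\delta)+A(p,\delta)\lesssim\delta^s$ for $p\in b\Omega$ near $0$ and small $\delta$. In particular, $\sigma\le1$.
\end{lem}

\begin{proof}
The bound for $E$ follows from the definition of $\sigma$. Apply Lemma \ref{lower} at scale $16\delta$ to the $2\times2$ minors of $dy^{p,16\delta}$. By (\ref{minors}) and Lemma \ref{volume}(i), we get $A(p,\delta)^2\lesssim E(p,16\delta)A(p,K\delta)$. Thus $a(\delta)=\delta^{-s}A(p,\delta)$ satisfies $a(\delta)^2\le Ca(K\delta)$ for $\delta\le\delta_0$, say. It is bounded on $[\delta_0,K\delta_0]$, so by induction it is bounded on $(0,K\delta_0]$. The last statement follows from $A\gtrsim\delta$.
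\end{proof}

Taking $\varphi=0$ shows that $I\lesssim\delta^{-6}$. Hence $\sigma$ is finite.

\section{The construction of holomorphic corrections of the kernel}\label{sec3}

In this section we first construct good competitors in (\ref{defE}) from the estimate (\ref{gain}). We then show, conversely, that good competitors give pointwise bounds for the corrected kernel.

Let $g=h_j\times h_k$ be the bilinear cross product. Then $\kappa_{jk}=g\cdot\bar\eta/|\eta|^2$ and $g\times\eta=y_jh_k-y_kh_j$. The vector $g-\kappa_{jk}\eta$ is the part of $g$ orthogonal to $\eta$, and $|h_j|\lesssim\delta^{-1}$. Therefore
\begin{equation}\label{perp}
|\eta|^2|\dbar_z\kappa_{jk}|=|g-\kappa_{jk}\eta|=\frac{|g\times\eta|}{|\eta|}\lesssim\frac{|y^{\zeta,\delta}(z)|}{\delta|\eta|}.
\end{equation}

\begin{lem}\label{test}
For a measurable function $\beta$ with $|\beta|\le1$, set
$$u_\beta(z)=\int_{Y(p,\delta)}\beta(\zeta)\kappa(\zeta,z)J_2(\zeta)\,dV(\zeta).$$
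Then $u_\beta$ is continuous on $U$, $|u_\beta|\lesssim\delta^{-3}$, and $|\dbar u_\beta|\lesssim(1+|y^{p,\delta}|)\log(1/\delta)$.
\end{lem}

\begin{proof}
The first two statements follow from $J_2|\kappa|\lesssim\delta^{-3}|\eta|^{-1}$. For $\zeta\in Y(p,\delta)$ we have $|y^{\zeta,\delta}|\lesssim1+|y^{p,\delta}|$. So the third follows from (\ref{perp}) and Lemma \ref{volume}(iii).
\end{proof}

\begin{prop}\label{nec}
If the equation gains $s$ at $0$, then $E(p,\delta)\lesssim\delta^s\log(1/\delta)$ for $p\in b\Omega$ near $0$ and small $\delta$.
\end{prop}

\begin{proof}
Let $Y^*=Y(p,K^2\delta)$. We first claim that for each $\beta$ there is a holomorphic $f_\beta$ on $Y^*$ with
\begin{equation}\label{approx}
\sup_{Y^*}|u_\beta-f_\beta|\lesssim\delta^s\log(1/\delta).
\end{equation}
As in \cite{Kr,Mc,Y}, we apply (\ref{gain}) to pairs of points on a line transverse to the boundary. Let $e=(0,0,L\delta)$, where the constant $L$ is so large that $r\le-\delta$ on $Y^*-e$. Put $\omega(z)=\delta/(\delta-\ell(p,z))$. By (\ref{convex}),
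\begin{equation}\label{peak}
|\omega|^{-1}\gtrsim1+|y^{p,\delta}|+\delta^{-1}\bigl(|r|+|G-G(p)|^2\bigr)\quad\text{on }\Omega\cap U,
\end{equation}
and $|\omega|\approx1$ on $Y^*-e$. Fix a cutoff function $\chi$ with small support which equals $1$ near $0$. For $p$ near $0$, we have $|\omega|\lesssim\delta$ on $\Omega\cap\operatorname{supp}d\chi$. Define, on $\Omega\cap U$,
$$F_0(z)=\chi(z)\omega(z)^5u_\beta(z+e),\qquad F(z)=\sum_{n\ge0}F_0(z-ne),$$
where $F_0=0$ off the support of $\chi$. If $z\in\Omega\cap U$ and $z-ne\in U$, then $r(z-ne)\le-nL\delta$. So only small translations contribute to the sum, and $F$ vanishes near $bU$. We extend it by zero to $\Omega$. Lemma \ref{test} and (\ref{peak}) give $|\dbar F_0|\lesssim|\omega|^2\log(1/\delta)$, and hence
$$|\dbar F|\lesssim\sum_{n\ge0}(1+n)^{-2}\log(1/\delta)\lesssim\log(1/\delta).$$
Let $v$ be the solution of $\dbar v=\dbar F$ given by (\ref{gain}), component by component. On $Y^*-e$ we have $|v(z)-v(z-e)|\lesssim\delta^s\log(1/\delta)$, whatever the sign of $s$. Since $F(z)-F(z-e)=F_0(z)$, the function $F_0(z)-v(z)+v(z-e)$ is holomorphic there. Dividing by $\omega^5$ and translating back proves (\ref{approx}).

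By Lemma \ref{mean}, the holomorphic functions form a closed subspace of $L^2(Y^*,J_3^2\,dV)$. Let $\Pi$ be the orthogonal projection onto it. By (\ref{holmean}) and Lemma \ref{volume}(i),
$$\sup_{Y(p,K\delta)}|\Pi u|\lesssim\|u\|_{L^2(Y^*,J_3^2dV)}\lesssim\sup_{Y^*}|u|.$$
Set $\varphi_\zeta=\Pi\kappa(\zeta,\cdot)$. For $z\in Y(p,K\delta)$, Fubini's theorem and (\ref{approx}) give
$$\Bigl|\int_{Y(p,\delta)}\beta(\zeta)\bigl(\kappa(\zeta,z)-\varphi_\zeta(z)\bigr)J_2\,dV(\zeta)\Bigr|=\bigl|(1-\Pi)(u_\beta-f_\beta)(z)\bigr|\lesssim\delta^s\log\frac1\delta.$$
Since $\varphi_\zeta$ does not depend on $\beta$, we may take the supremum over $\beta$ in each component. This yields
$$\int_{Y(p,\delta)}|\kappa(\zeta,z)-\varphi_\zeta(z)|J_2\,dV(\zeta)\lesssim\delta^s\log(1/\delta).$$
Integrate in $z$ against $J_3^2\,dV$ over $Y(p,K\delta)$, which contains each $Y(\zeta,\delta)$. The proposition follows.
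\end{proof}

Corollary \ref{levi} is a consequence of Proposition \ref{nec} and Lemma \ref{lower}.

For the converse, fix $0<\gamma<\frac14$ and put $\delta_1=\delta^{1-\gamma}$, $\delta_2=\delta^{1-2\gamma}$. We write $X\preceq X'$ if $X\le C_\gamma\delta^{-C\gamma}X'$, with $C$ independent of $\gamma$. The quantities $\kappa,J_2,J_3$ are formed at scale $\delta$. Forming them at scale $\delta_1$ or $\delta_2$ would only introduce factors allowed by $\preceq$.

\begin{prop}\label{corr}
Let $s<\sigma$. For $\zeta$ near $0$ and small $\delta$, there are polynomial vectors $\varphi_{\zeta,\delta}$, measurable in $\zeta$, with the following properties.
\begin{enumerate}[\normalfont(i)]
\item $|\varphi_{\zeta,\delta}|\lesssim\delta^{-L}$ on $\frac12U$, for some $L=L(\gamma)$.
\item If $z\in\Omega$ is near $0$ and $S=\{\zeta;\ |r(\zeta)|\le\delta,\ z\in Y(\zeta,\delta_1)\}$, then
$$\int_S\Bigl(\frac1{|\eta|^5}+\frac1{\delta^2|\eta|^3}+|\kappa(\zeta,z)-\varphi_{\zeta,\delta}(z)|J_2(\zeta)\Bigr)dV(\zeta)\preceq\delta^s.$$
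\end{enumerate}
\end{prop}

\begin{proof}
Choose a polynomial vector $\varphi$ with $\int_{Y(\zeta,\delta_2)}|\kappa-\varphi|J_3^2\,dV\preceq I(\zeta,\delta_2)+1$, and let $y=y^{\zeta,\delta_2}$. By (\ref{holmean}), $|\varphi|\lesssim\delta^{-C}$ on $\{|y|<1/K\}$. Let $\chi$ be a cutoff function of $y$, supported in this set and equal to $1$ on $\{|y|<1/(2K)\}$. By H\"ormander's theorem \cite{Ho} with the plurisubharmonic weight $2k\log|y|$, there is a solution of $\dbar v=\varphi\,\dbar\chi$ on $U$ with
$$\int_U|v|^2|y|^{-2k}\,dV\le C_k\delta^{-C},$$
where the exponent $C$ does not depend on $k$. On $Y(\zeta,K\delta_1)$ we have $|y|\lesssim\delta^{\gamma/2}$, by (\ref{scale}). So we can fix $k=k(\gamma)$ such that $\int_{Y(\zeta,K\delta_1)}|v|J_3^2\,dV\lesssim1$.

The function $\chi\varphi-v$ is holomorphic on $U$, and its $L^2$ norm is $\lesssim\delta^{-k-C}$. Approximating it on $\frac12\overline U$, we find a polynomial vector with rational coefficients which satisfies (i) and
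\begin{equation}\label{nearext}
\int_{Y(\zeta,K\delta_1)}|\kappa-\varphi_{\zeta,\delta}|J_3^2\,dV\preceq I(\zeta,\delta_2)+1.
\end{equation}
Taking the first such vector in a fixed enumeration makes the choice measurable.

Suppose that $S$ is not empty. Then $|r(z)|\lesssim\delta_1$ by (\ref{convex}), so there is $p\in b\Omega$ with $|p-z|\lesssim\delta_1$. By (\ref{engulf}), for small $\delta$,
$$S\subset Y(z,K\delta_1)\subset Y(z,16K\delta_1)\subset Y(p,\delta_2).$$
Lemmas \ref{volume}(iii) and \ref{AE} now bound the first two terms in (ii). For the third, let $|\beta|\le1$ and set
$$u(x)=\int_S\beta(\zeta)\bigl(\kappa(\zeta,x)-\varphi_{\zeta,\delta}(x)\bigr)J_2\,dV(\zeta).$$
By Lemma \ref{test}, $|\dbar u|\preceq1$ on $Y(z,\delta_1)$. This polyhedron lies in $Y(\zeta,K\delta_1)$ for every $\zeta\in S$. So Lemma \ref{mean}, (\ref{nearext}) and Lemma \ref{AE} give
$$|u(z)|\preceq\int_S\bigl(I(\zeta,\delta_2)+1\bigr)J_2\,dV+A(p,\delta_2)\preceq E(p,\delta_2)+\delta_2+A(p,\delta_2)\preceq\delta^s.$$
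Taking the supremum over $\beta$ in each component completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec4}

Proposition \ref{nec} shows that $\epsilon_\Omega(0)\le\sigma$. For the opposite inequality, we recall the weighted formula of Berndtsson and Andersson \cite{BA}. We identify vectors with $(1,0)$-forms in $\zeta$. For $\zeta,z\in\Omega\cap U$, put
$$B=\partial_\zeta|\eta|^2,\qquad Q=\frac1{r(\zeta)}\sum_jR_j(G(\zeta))H_j,\qquad\omega=\frac1{1+Q\cdot\eta}=\frac{|r(\zeta)|}{|r(\zeta)|-\ell(\zeta,z)}.$$
By (\ref{convex}), the last denominator has positive real part, and
\begin{equation}\label{omega}
|\omega|\lesssim\frac{|r(\zeta)|}{|r(\zeta)|+|r(z)|+|\ell(\zeta,z)|+|G(z)-G(\zeta)|^2}.
\end{equation}
For each positive integer $M$ there are constants $c_0,\dots,c_3$ such that, with
$$\mathcal K=\sum_{k=0}^2c_k\,\omega^{M+k}\,\frac{B\wedge(\dbar_\zeta B)^{2-k}\wedge(\dbar_\zeta Q)^k}{|\eta|^{6-2k}},$$
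every $f\in C^1_c(\Omega\cap U)$ satisfies
\begin{equation}\label{BAformula}
f(z)=\int\mathcal K\wedge\dbar f+c_3\int f\,\omega^{M+3}(\dbar_\zeta Q)^3.
\end{equation}
The last integral is holomorphic in $z$. If $M$ is large, the kernels vanish to high order for $\zeta\in b\Omega$. By cutting off, (\ref{BAformula}) then extends to functions $f\in C^1(\Omega\cap U)$ which vanish near $bU$ and satisfy $|f|+|\dbar f|\lesssim|r|^{-4}$.

\begin{prop}\label{weighted}
Let $s<\sigma$, and let $\gamma>0$ be small enough. There is a neighborhood $W$ of $0$ with the following property. If $w\in C^1(\Omega)$, $|w|\le|r|^{-4}$ and $|\dbar w|\le|r|^{-1-\gamma}$, then $|w-\psi|\lesssim|r|^{s-1}$ on $W\cap\Omega$ for some holomorphic $\psi$ depending linearly on $w$.
\end{prop}

\begin{proof}
Fix $s'\in(s,\sigma)$, and apply Proposition \ref{corr} with $s'$ and $\gamma$. Let $\chi$ be a cutoff function with small support which equals $1$ near $0$. By (\ref{BAformula}), $\chi w$ differs by a holomorphic function from
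$$\int\mathcal K\wedge w\,\dbar\chi+\int\mathcal K\wedge\chi\,\dbar w.$$
For $z$ near $0$ and $\zeta\in\operatorname{supp}d\chi$, we have $|G(z)-G(\zeta)|\gtrsim1$. So the first integral is bounded, by (\ref{omega}).

We split the second integral into the shells $\{\delta/2<|r(\zeta)|\le\delta\}$, $\delta=2^{-n}$. The vectors $H_j$ are holomorphic in $\zeta$. So on such a shell
$$\dbar_\zeta Q=\sum_{j=0}^N\theta_j(\zeta)\wedge h_j,$$
where $\theta_0$ is a bounded multiple of $\delta^{-1}\dbar r$, and the other $\theta_j$ are bounded combinations of the forms $\delta^{-1/2}\overline{dG_k}$. Hence $|\dbar_\zeta Q|\lesssim\delta^{-2}$, and $|\theta_j\wedge\theta_k|\lesssim J_2$ by (\ref{minors}). It follows that
$$\mathcal K\wedge\chi\,\dbar w=\delta^{-1-\gamma}\Bigl(O\bigl(|\eta|^{-5}+\delta^{-2}|\eta|^{-3}\bigr)|\omega|^M+\omega^{M+2}J_2\sum_{j<k}\beta_{jk}(\zeta)\kappa_{jk}\Bigr)dV,$$
where the $\beta_{jk}$ are bounded, independent of $z$, and linear in $w$.

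On each shell we replace $\kappa$ by $\kappa-\varphi_{\zeta,\delta}$, and we take $M>(L+10)/\gamma$. By (\ref{omega}) and Proposition \ref{corr}(i), the subtracted terms sum to a holomorphic function on $\Omega\cap\frac12U$.

If $z\notin Y(\zeta,\delta_1)$, then $|\omega|\lesssim\delta^\gamma$. The points $\zeta$ of the shell with this property contribute $O(\delta)$. The remaining points occur only if $\delta^{1-\gamma}\gtrsim|r(z)|$, and by Proposition \ref{corr}(ii) they contribute $O(\delta^{s'-1-C\gamma})$. Summing over the shells, we obtain the bound
$$1+|r(z)|^{(s'-1-C\gamma)/(1-\gamma)}.$$
This is $\lesssim|r(z)|^{s-1}$ when $\gamma$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It remains to prove (\ref{gain}) for $s<\sigma$. We may assume $s\ne0$, and $s<1$ by Lemma \ref{AE}. Take $\gamma<1-s$ as in Proposition \ref{weighted}.

Let $\alpha=\sum\alpha_jd\bar z_j$ be closed with $\|\alpha\|_\infty\le1$, and let $u_0$ be the solution of $\dbar u_0=\alpha$ on $\Omega$ of least $L^2$ norm \cite{Ho}. Extend $\alpha$ by zero, and let $v$ be the Newtonian potential satisfying $\Delta v=4\sum\partial\alpha_j/\partial z_j$. By the Calder\'on--Zygmund estimate, $v\in W^{1,q}_{\rm loc}(\C^3)$ for every $q<\infty$. In particular, $v\in\Lambda^s(\Omega)$.

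The function $u_1=u_0-v$ is harmonic on $\Omega$ and bounded in $L^2(\Omega)$, and $\dbar u_1$ is bounded in every $L^q(\Omega)$, $q<\infty$. Interior estimates for harmonic functions give
$$|\nabla u_1|\lesssim|r|^{-4},\qquad|\dbar u_1|+|r|\,|\nabla\dbar u_1|\lesssim|r|^{-\gamma},$$
where $\nabla$ is now the real gradient. So Proposition \ref{weighted} applies to a constant multiple of $w=\partial u_1/\partial z_3$. It yields a holomorphic $\psi$ with $|w-\psi|\lesssim|r|^{s-1}$.

Shrink $W$ to a box in which $\Omega$ is the region below a graph in the variable $x_3=\re z_3$, and whose section $\{x_3=-c\}$ is relatively compact in $\Omega$. Set
$$u_2=u_1-\int_{-c}^{z_3}\psi(z_1,z_2,t)\,dt.$$
Then $u_2$ is harmonic, and $|\partial u_2/\partial x_3|\le|w-\psi|+|\dbar u_1|\lesssim|r|^{s-1}$. On a smaller box, it follows that $|\nabla\partial u_2/\partial x_3|\lesssim|r|^{s-2}$. Integrating from $\{x_3=-c\}$, where $u_2$ and $\nabla u_2$ are bounded, we get $|\nabla u_2|\lesssim|r|^{s-1}$. Hence $\|u_2\|_{\Lambda^s}\lesssim1$ near $0$, by the Hardy--Littlewood lemma if $s>0$ and by one more integration if $s<0$.

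Thus $u=u_2+v$ solves $\dbar u=\alpha$ and satisfies (\ref{gain}). Every step is linear in $\alpha$.
\end{proof}

\section{Proof of Theorem \ref{rational}}\label{sec5}

In this section $R$ is real analytic. We call a set, a function or a family of functions \emph{tame} if it is globally subanalytic, jointly in the variables and the parameters. Thus $y$, $Y$, $\kappa$, $J_2$ and $J_3$ are tame. We use the following facts from \cite{DM}.
\begin{itemize}
\item Tameness is preserved by first-order definitions. A point can be chosen tamely in each nonempty member of a tame family of sets.
\item The members of a tame family of sets have a bounded number of connected components, and these components form a tame family.
\item If $f(t,\delta)>0$ is tame, then for each $t$ we have $f(t,\delta)\sim c(t)\delta^{q(t)}$ as $\delta\to0$, where $c(t)>0$ and $q$ takes finitely many values, all rational.
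\end{itemize}
The infimum in (\ref{defE}) runs over an infinite-dimensional space, so it need not be tame. The main step is to find tame near-extremals.

\begin{prop}\label{tame}
There are $c\in(0,1)$ and a tame family of holomorphic vectors $\varphi^*_{\zeta,\delta}$ on $Y(\zeta,c\delta)$ such that $|\varphi^*_{\zeta,\delta}|\lesssim\delta^{-6}$ and
$$\int_{Y(\zeta,c\delta)}|\kappa-\varphi^*_{\zeta,\delta}|J_3^2\,dV\lesssim I(\zeta,\delta)+\int_{Y(\zeta,\delta)}\frac{J_3^2(z)}{\delta|\eta|^2}\,dV(z).$$
\end{prop}

The proof needs two lemmas.

\begin{lem}\label{normal}
Let $f$ range over a tame family of holomorphic functions on a ball $D$ centered at $0$, and let $D'\Subset D$ be a ball.
\begin{enumerate}[\normalfont(i)]
\item If $D$ is a disc, then $\sup_{D'}|f|\lesssim\max_{j\le q}|f^{(j)}(0)|$ for some fixed $q$.
\item We have $\sup_{D'}|f|\le C_c\sup_{D''}|f|$ for every ball $D''\subset D'$ of radius at least $c$. Consequently, the functions $f/\sup_{D'}|f|$ with $f\not\equiv0$ form a normal family, none of whose limits vanishes identically.
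\end{enumerate}
\end{lem}

\begin{proof}
On a disc, there is a $q$ such that no nonconstant member of the family takes any value more than $q$ times. So (i) is Cartwright's estimate for $q$-valent functions \cite[Chapter 2]{Ha}. For (ii), apply (i) to the sections of $D$ by complex lines through the center of $D''$, parametrized so that $0$ corresponds to that center, and use Cauchy's estimates.
\end{proof}

The next lemma adapts Hermann's method of division by a minor. The choice of a minor of largest norm follows the treatment of linear equations over valuation rings in \cite{As}. For uniform division in analytic families, see also \cite{BN}.

\begin{lem}\label{hermann}
Let $(T,f)$ range over a tame family, where $T$ is a holomorphic matrix and $f$ a holomorphic vector on the unit ball $\B\subset\C^d$. There are $c>0$ and holomorphic vectors $v^*$ on $c\B$, depending tamely on the parameters, such that
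$$\sup_{c\B}|Tv^*-f|\lesssim\sup_\B|Tv-f|\quad\text{for every holomorphic $v$ on }\B.$$
\end{lem}

\begin{proof}
We use induction on $d$. For $d=0$, take the least squares solution of smallest norm. Let $d\ge1$ and write $x=(x',x_d)$. We may split the parameter set into finitely many tame pieces. So we may assume that the generic rank $n$ of $T$ is constant, and that $n\ge1$, the case $T=0$ being trivial. We may also assume that the upper left $n\times n$ minor $\Delta$ has the largest norm $\|\Delta\|=\sup_{\frac12\B}|\Delta|$ among all $n\times n$ minors.

By Lemma \ref{normal}(ii), after a further splitting and a unitary change of coordinates, there is a fixed product $D'\times D\Subset\frac12\B$ of a ball and a disc, centered at $0$, such that $|\Delta|\gtrsim\|\Delta\|$ on $D'\times bD$ and $\Delta(x',\cdot)$ has a fixed number $k$ of zeros in $D$. Let
$$\mathcal Qh(x)=\frac1{2\pi i}\int_{bD}\frac{h(x',t)}{\Delta(x',t)}\,\frac{dt}{t-x_d}$$
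be the Weierstrass quotient. The remainder $h-\Delta\mathcal Qh$ is the unique polynomial $P$ in $x_d$ of degree less than $k$ for which $(h-P)/\Delta$ is bounded on $D$. Therefore $\mathcal Q$ preserves tameness.

Let $T_0$ consist of the first $n$ columns of $T$, and let $T_1$ be the product of $T_0$ with the adjugate of its top square block. The nonzero entries of $T_1$ are, up to sign, $n\times n$ minors of $T$. Write $h^\circ$ for the first $n$ entries of a vector $h$, and set
$$\mathcal Rh=h-T_1\mathcal Q(h^\circ).$$
Then $\sup_{D'\times\frac12D}|\mathcal Rh|\lesssim\sup_\B|h|$. Cramer's rule gives $T_1(Tv)^\circ=\Delta Tv$, so $\mathcal R(\Delta Tv)=0$. Also, $\mathcal R$ is linear over functions of $x'$.

For a list of constant vectors $a=(a_0,\dots,a_{k-1})$, put $X(x;a)=\mathcal R(T\sum a_jx_d^j-f)$. This is tame, and affine in $a$. Lemma \ref{normal}(i) and Cauchy's estimates give
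$$\sup_{x_d\in\frac12D}|X(x;a)|\approx|T'(x')a-f'(x')|,$$
where $T'a-f'$ lists the Taylor coefficients of $X$ in $x_d$ up to a fixed order. The pair $(T',f')$ is tame and holomorphic on $D'$. Let $a^*(x')$ be the vector given for it by the induction hypothesis. By the form of $\mathcal R$, we have $X(x;a^*(x'))=Tv^*-f$ for a tame holomorphic $v^*$.

Now let $v$ be given, and let $a(x')$ list the coefficients of its remainder. Then $X(x;a(x'))=\mathcal R(Tv-f)$. Hence, for a suitable $c$,
$$\sup_{c\B}|Tv^*-f|\lesssim\sup_{D'}|T'a-f'|\lesssim\sup_{D'\times\frac12D}|\mathcal R(Tv-f)|\lesssim\sup_\B|Tv-f|.$$
This completes the induction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tame}]
Let $Y=Y(\zeta,\delta)$ and $y=y^{\zeta,\delta}$, and let $\B$ be the unit ball of $\C^3$.

\emph{Step 1: a finite projection.} The sets $y(Y)$ are analytic subsets of the unit ball of pure dimension three which contain $0$. Their volumes are bounded, by Lemma \ref{volume}(i). By Bishop's theorem \cite{Bi}, every sequence of them has a subsequence converging to another such set $Z$. For $Z$ we can choose a linear map $\pi:\C^{N+1}\to\C^3$ and $t\in(0,1)$ with $|\pi|>2$ on $Z\cap\{|y|=t\}$. This inequality persists for nearby sets. So finitely many pairs $(\pi,t)$ serve for all $(\zeta,\delta)$.

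The map $x=\pi\circ y$ is then a branched covering of $2\B$ by $Y'=\{|y|<t,\ |x|<2\}$. Its degree $n$ is bounded, and we may assume that $\pi,t,n$ are fixed. Denote the points of a fiber by $z^1(x),\dots,z^n(x)$, and put $\Tr h=\sum_lh(z^l(x))$. For holomorphic $h$ on $Y'$, the mean value inequality and (\ref{minors}) give
\begin{equation}\label{trace}
\sup_\B|\Tr h|\lesssim\int_{Y'\cap\{|x|<3/2\}}|h|J_3^2\,dV.
\end{equation}

\emph{Step 2: separating the sheets.} We construct, tamely, a unit linear form $\lambda$, a point $x_0\in\B$, and holomorphic functions $F_1,\dots,F_n$ on $Y'$ such that
\begin{equation}\label{Fi}
|F_i|\,|\eta|\lesssim1\ \text{ on }\{|x|<\tfrac32\},\qquad|\mathcal D(x_0)|\approx1,
\end{equation}
where $\mathcal D(x)=\bigl(\det[(F_i\lambda(\eta))(z^l(x))]_{i,l}\bigr)^2$.

Choose a linear function $\xi(z)$ separating the points of a generic fiber. Let $P(x,w)=\prod_l(w-\xi(z^l(x)))$, and set $q_k(z)=(\partial_w^kP)(x(z),\xi(z))$ for $0\le k\le n$. Such derivatives are used to distinguish roots in Cohen's cell decomposition \cite{Co}. Lemma \ref{normal}(ii), applied to the discriminant of $P$, gives a ball in $\B$ of radius $\gtrsim1$ over which the roots are distinct. The sheets $z^l$ are tame holomorphic maps on it.

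Given a small $\tau=\tau(n)$, we apply Lemma \ref{normal}(ii) finitely many more times. We obtain a smaller ball $B$, with center $x_0$ and radius $\gtrsim1$, on which each function $h=q_k\circ z^l$ or $h=\eta_j\circ z^l$ satisfies
$$|h-h(x_0)|\le\tau|h(x_0)|.$$
Choose $\lambda$ with $|\lambda(\eta)|\approx|\eta|$ at the $n$ points $z^l(x_0)$. The same then holds on $x^{-1}(B)$.

On the space of polynomials of degree at most $n$ vanishing at $0$ and $1$, the expression $\max_k|P^{(k)}(1)-P^{(k)}(0)|$ is a norm. Normalizing two roots to $0$ and $1$ by an affine map, we find for each $i\ne j$ a function $q=q_k$ whose values $q^l=q(z^l(x_0))$ satisfy
$$|q^i-q^j|\approx\mu:=\max(|q^i|,|q^j|)>0.$$
Choose $o$ with $|o|=\mu$ and $|q^l-o|\approx\mu+|q^l|$ for all $l$. These constants depend only on $n$. Then $e_{ij}=(q-q^j)/(q-o)$ is bounded on $x^{-1}(B)$. It vanishes at $z^j(x_0)$ and has modulus $\approx1$ at $z^i(x_0)$.

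Let $\Theta(x)$ be the product, over the fiber of $x$, of $\lambda(\eta)$ and all the denominators $q-o$, normalized by $\Theta(x_0)=1$. Then
$$F_i=\frac{\Theta(x)}{\lambda(\eta)}\prod_{j\ne i}e_{ij}$$
is holomorphic on $Y'$, and $|\mathcal D(x_0)|\approx1$. Each $F_i\eta_j$ is bounded on $x^{-1}(B)$. Its elementary symmetric functions over the fibers are tame and holomorphic on $2\B$, and bounded on $B$. By Lemma \ref{normal}(ii), they are bounded on $\frac32\B$. This proves (\ref{Fi}). All our choices involve finitely many parameters subject to first-order conditions, so they can be made tamely.

\emph{Step 3: the near-extremal.} We treat one component $\kappa_{jk}$, and put $g=h_j\times h_k$. For a polynomial $\varphi$, let
$$\mathcal N(\varphi)=\int_Y\frac{|g-\varphi\eta|}{|\eta|}J_3^2\,dV.$$
By (\ref{perp}),
\begin{equation}\label{N}
\int_Y|\kappa_{jk}-\varphi|J_3^2\,dV\le\mathcal N(\varphi)\lesssim\int_Y\Bigl(|\kappa_{jk}-\varphi|+\frac1{\delta|\eta|^2}\Bigr)J_3^2\,dV.
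\end{equation}
Each $z_l$ satisfies a monic equation of degree $n$ over $\mathcal O(2\B)$. So on $Y'$ we can write $\varphi=\sum v_a(x)z^a$, summed over multi-indices $a$ with entries less than $n$. The list of vectors $\Tr(F_i(\varphi\eta-g))$, $1\le i\le n$, has the form $Tv-f$ for a tame holomorphic pair $(T,f)$. By (\ref{trace}) and (\ref{Fi}), $\sup_\B|Tv-f|\lesssim\mathcal N(\varphi)$.

Let $v^*$, defined on $c'\B$, be given by Lemma \ref{hermann}, and put $\varphi^*=\sum v_a^*(x)z^a$. For every polynomial $\varphi$ we then have
$$\sup_{c'\B}\bigl|\Tr\bigl(F_i\lambda(\eta)(\varphi^*-\varphi)\bigr)\bigr|\lesssim\mathcal N(\varphi).$$
By Cramer's rule and (\ref{Fi}),
$$\max_l\log|(\varphi^*-\varphi)(z^l(x))|\le\log\mathcal N(\varphi)-\tfrac12\log|\mathcal D(x)|+C\quad\text{on }c'\B.$$
The left side is plurisubharmonic. The function $\mathcal D$ is holomorphic and bounded on $\frac32\B$, and $|\mathcal D(x_0)|\approx1$. So $\log|\mathcal D|$ is bounded in $L^1(\B)$. The sub-mean value inequality now gives $|\varphi^*-\varphi|\lesssim\mathcal N(\varphi)$ on $Y'\cap\{|x|<c'/2\}$. This set contains $Y(\zeta,c\delta)$ for a fixed $c>0$. The proposition follows from (\ref{N}) and Lemma \ref{volume}(i); the bound for $|\varphi^*|$ is the case $\varphi=0$.
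\end{proof}

\begin{proof}[Proof of Theorem \ref{rational}]
Set
$$E^*(p,\delta)=\int_{Y(p,\delta)}\int_{Y(\zeta,c\delta)}|\kappa(\zeta,z)-\varphi^*_{\zeta,\delta}(z)|\,J_3^2(z)J_2(\zeta)\,dV(z)\,dV(\zeta).$$
By Proposition \ref{tame} and Lemma \ref{volume},
$$E(p,c\delta/2)\lesssim E^*(p,\delta)\lesssim E(p,\delta)+A(p,\delta).$$
So, by Lemma \ref{AE}, $E^*$ defines the same number $\sigma$ as $E$. Since $\sigma\le1$, so does $E^*+\delta^2$.

The integrand of $E^*$ is tame, and its $L^2$ norm is $\lesssim\delta^{-C}$. Truncating it at height $\delta^{-L}$, with $L$ large, changes the integral by $O(\delta^2)$. For a tame family of functions $0\le f\lesssim\delta^{-L}$ on $[-1,1]$, put $f^\flat=\sup_{t>0}t\,|\{f>t\}|$. This is tame in the parameters, because $\{f>t\}$ consists of a bounded number of intervals. Moreover,
$$f^\flat\le\int_{-1}^1f\lesssim\log(1/\delta)f^\flat+\delta^2.$$
Applying this successively to the twelve real variables of integration, we obtain a tame function $E^\flat$ with $E^\flat\le E^*\lesssim\log^{12}(1/\delta)(E^\flat+\delta^2)$.

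The function $\delta^2+\sup\{E^\flat(p,\delta);\ p\in b\Omega,\ |p|\le t\}$ is tame in $(t,\delta)$. Hence it is asymptotic to $c(t)\delta^{q(t)}$, where $q$ takes finitely many rational values. The function $q$ is monotone, and $\sigma=\lim_{t\to0}q(t)$. Therefore $\sigma$ is rational.
\end{proof}

\section{Proof of Theorem \ref{example}}\label{sec6}

Here $G=(z_1^a-z_2^b,\,z_2^m,\,z_3)$ and $R(w)=|w_1|^2+|w_2|^2+|w_3+1|^2-1$. Put
$$\tau=\delta^{1/2},\qquad\rho=\tau^{1/m},\qquad\theta=1-\frac1a-\frac2b,\qquad\Gamma=\rho^{1+b\theta}\max(\tau^{-\theta},\rho^{-b\theta}).$$
Since $\tau\le\rho^b$, the quantity $\Gamma$ is $\delta$ raised to the number stated in the theorem. Note also that $\Gamma\ge\rho$. By Theorem \ref{main}, it is enough to prove that $E(0,\delta)\gtrsim\Gamma$, and that $E(p,\delta)\lesssim\Gamma\log(1/\delta)$ for all $p$ near $0$.

We have
$$J_2\approx\tau^{-3}\bigl(|z_1|^{a-1}+|z_2|^{b-1}\bigr),\qquad J_3\approx\tau^{-4}|z_1|^{a-1}|z_2|^{m-1}.$$
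The sections of our polyhedra parallel to the $z_3$-axis have area $\lesssim\tau^4$. We will repeatedly use the following estimate, valid for fixed integers $k\ge1$, $j\ge0$ and all $q\in\C$:
\begin{equation}\label{fiber}
\int_{\{|t^k-q|<C\tau\}}|t|^j\,dV(t)\approx\tau^2(|q|+\tau)^{(j+2)/k-2}.
\end{equation}

We start with the lower bound. The polyhedron $Y(0,\delta)$ contains the set where $|G_1|,|G_2|<\tau/2$ and $|z_3|<\delta/2$. By (\ref{fiber}),
\begin{align*}
\int_{Y(0,\delta)}J_2\,dV&\gtrsim\tau^3\int_{|z_2|<\rho/2}(|z_2|^b+\tau)^{1/a-1}\,dV\gtrsim\tau^3\max(\tau^{-\theta},\rho^{-b\theta}),\\
\int_{Y(0,K\delta)}J_3\,dV&\lesssim\tau^2\int_{|z_2|\lesssim\rho}|z_2|^{m-1+b/a-b}\,dV\approx\tau^3\rho^{-1-b\theta}.
\end{align*}
Lemma \ref{lower} with $\psi=1$ gives $E(0,\delta)\gtrsim\Gamma$.

For the upper bound, let $c=G_1(p)$. The polyhedron $Y(p,K^2\delta)$ lies over
$$X=\{(z_1,z_2);\ |z_1^a-z_2^b-c|<K\tau,\ |z_2^m-p_2^m|<K\tau\}.$$
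The projection of $J_3^2\,dV$ to $X$ is dominated by the measure $d\mu=\tau^{-4}|z_1|^{2a-2}|z_2|^{2m-2}\,dV$, which has mass $\lesssim1$. For $X'\subset X$, put
$$V(X')=\tau^{-2}\int_{X'}\bigl(|z_1|^{a-1}+|z_2|^{b-1}\bigr)dV.$$
The integral of $J_2$ over the part of $Y(p,\delta)$ above $X'$ is $\lesssim\tau^3V(X')$. Also,
\begin{equation}\label{kap}
|\kappa|\lesssim\frac{|H_1|+|H_2|}{\tau^3|\eta|}\lesssim\frac{(|z_1|+|\zeta_1|)^{a-1}+(|z_2|+|\zeta_2|)^{b-1}}{\tau^3|\eta|}.
\end{equation}
Finally, if a measure on $\C$ has mass $\lesssim1$ and density $\lesssim d^{-2}$, then the integral of $|t-t_0|^{-1}$ against it is $\lesssim1/d$ for every $t_0$. We distinguish two cases, using a large constant $C_1$.

\medskip
\emph{Case 1: $|p_2|\le C_1\rho$.} Put $S=(|c|+\rho^b)^{1/a}$. On $X$ we have $|z_1|\lesssim S$ and $|z_2|\lesssim\rho$, and $\rho^{b-1}\le S^{a-1}$. The projection of $\mu$ to the $z_2$-plane has density $\lesssim\rho^{-2}$. Taking $\varphi=0$ and using (\ref{kap}), we get
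$$E(p,\delta)\lesssim V(X)S^{a-1}/\rho.$$
If $|c|/\rho^b$ is large, then $|z_1|\approx S$ on $X$. So $V(X)\lesssim\rho^2S^{1-a}$ by (\ref{fiber}), and $E(p,\delta)\lesssim\rho$.

Otherwise $S\approx\rho^{b/a}$. We integrate the two terms of $V(X)$ first in $z_1$ and first in $z_2$, respectively. Substituting $w=z_2^b$ in the first and $w=z_1^a$ in the second, we obtain
$$V(X)\lesssim\int_{|w|\lesssim\rho^b}\Bigl(|w|^{2/b-2}(|w+c|+\tau)^{1/a-1}+|w|^{2/a-2}(|w-c|+\tau)^{1/b-1}\Bigr)dV(w).$$
By the Hardy--Littlewood rearrangement inequality, this is largest for $c=0$. The second term is then dominated by the first, since $a\le b$. Hence $V(X)\lesssim\max(\tau^{-\theta},\rho^{-b\theta})\log(1/\delta)$. As $S^{a-1}/\rho\approx\rho^{1+b\theta}$, we get $E(p,\delta)\lesssim\Gamma\log(1/\delta)$.

\medskip
\emph{Case 2: $|p_2|>C_1\rho$.} Put $t=|p_2|$, $d=\tau t^{1-m}$ and $B=t^{b-1}$. Then $d\le\rho$ and $\tau\le Bd\le\rho^b$. On $X$, the variable $z_2$ lies in one of $m$ discs of radius $\approx d$, centered at the roots of $z_2^m=p_2^m$. Their mutual distances are $\approx t$.

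Let $D$ be one of these discs, and let $X'$ be the part of $X$ above it. It is enough to estimate the contribution to $E$ of the points $\zeta$ above $X'$. Put
$$S=\sup_D|z_2^b+c|^{1/a},\qquad\lambda=1+BS^{1-a}.$$
On $D$, the derivative of $z_2^b$ is nearly constant, with modulus $\approx B$. Therefore $S^a\gtrsim Bd\ge\tau$, and $\int_D|z_2^b+c|^{-q}\,dV\lesssim d^2S^{-aq}$ for $0\le q<2$. It follows that $|z_1|\lesssim S$ on $X'$ and, with (\ref{fiber}), that
\begin{equation}\label{case2}
V(X')\lesssim\lambda d^2S^{1-a},\qquad\lambda d\lesssim d+(Bd)^{1/a}\lesssim\rho,\qquad\tau S^{1-a}\lesssim\tau^{1/a}\le\rho.
\end{equation}

Above $X'$ we take $\varphi=0$. The projections of $\mu|_{X'}$ to the $z_2$-plane and to the $z_1$-plane have densities $\lesssim d^{-2}$ and $\lesssim(dBS^{1-a})^{-2}$, respectively. Hence $\int_{X'}|(\eta_1,\eta_2)|^{-1}d\mu\lesssim(\lambda d)^{-1}$. By (\ref{kap}) and (\ref{case2}), this part contributes
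$$\lesssim V(X')\,\lambda S^{a-1}(\lambda d)^{-1}\lesssim\lambda d\lesssim\rho.$$

Above the other discs, $|\eta_2|\approx t$. There we take $\varphi_{jk}$ to be the second component of $h_j\times h_k$ divided by $\eta_2$, which is holomorphic. By (\ref{perp}), $|\kappa-\varphi|\lesssim\tau^{-2}t^{-2}$. By (\ref{case2}), this part contributes
$$\lesssim\tau V(X')t^{-2}\lesssim\rho^3t^{-2}\le\rho.$$

Thus $E(p,\delta)\lesssim\rho\le\Gamma$ in Case 2, and Theorem \ref{example} is proved. \qed

\end{document}
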